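\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setenumerate[0]{label={\rm (\roman*)}, leftmargin=*}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{assumption}[equation]{Assumption}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\gaff}{\widehat{\g}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\vac}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\twosym}{_{(2)}^{\mathrm{sym}}}
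\newcommand{\symsq}{\operatorname{S^2}}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Recovering affine vertex algebras from their Chayet--Garibaldi algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Medts and Olyslager have realized the Chayet--Garibaldi algebra $A(\g,\kappa)$ of a centerless Lie algebra $\g$ with an invariant form $\kappa$ in degree two of a simple affine vertex algebra. We remove the condition on the center, and we show that for semisimple $\g$ their construction can be reversed. Outside an explicit list of cases of rank at most two, every isomorphism between two such algebras extends uniquely to the vertex algebras. This determines the automorphism group of $A(\g,\kappa)$ and solves the isomorphism problem, in all types and at all non-zero levels. The proof works in characteristic $0$ and in very good characteristic $p\geq 13$.
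\end{abstract}

\section{Introduction}

A group of type $E_8$ is the full automorphism group of a commutative non-associative algebra on its $3875$-dimensional representation \cite{GG15}. Explicit models for this algebra, with a unit adjoined, were found by De Medts and Van Couwenberghe \cite{DMVC21} and by Chayet and Garibaldi \cite{CG21}. In the form given to it in \cite{DMO25}, the second construction attaches a commutative algebra $A(\g,\kappa)$ to
\begin{itemize}[itemsep=0ex]
\item a Lie algebra $\g$ over a field $k$ with $\Char k\neq2$, and
\item a non-degenerate invariant symmetric bilinear form $\kappa$ on $\g$.
\end{itemize}
For simple $\g$, the form $\kappa$ is specified by a non-zero scalar, its \emph{level}. The algebras of \cite{CG21} are those of level $1$.

The same data define a simple graded vertex algebra $L=L_{\gaff}(1,0)$. The main theorem of De Medts and Olyslager \cite{DMO25} states that if $Z(\g)=0$, then $A(\g,\kappa)$ is isomorphic to a subspace $L\twosym$ of $L_{(2)}$ with a natural product. Desmet and Olyslager \cite{DO26} have since defined a generalized Griess algebra for every vertex operator algebra of strong CFT type, and the algebras of \cite{CG21} are examples.

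These results go from the vertex algebra to the commutative algebra, and they leave open how much is lost on the way. The question is not a formal one: $L$ is generated by $L_{(1)}=\g$, and $L\twosym$ is considered as an abstract algebra, with no action on $L_{(1)}$. At level $1$, the automorphism group is known in the exceptional types, by separate arguments. Types $F_4$ and $E_8$ are in \cite[Proposition~9.1]{CG21}, which relies on \cite{GG15}, and types $G_2$, $E_6$ and $E_7$ are due to Desmet \cite{Des22,Des23,Des24}. In each of these five cases, the algebra is the sum of its unit and one irreducible representation.

We show that almost nothing is lost. A \emph{semisimple pair} $(\g,\kappa)$ consists of a semisimple Lie algebra and a form as above, with a restriction on the characteristic that is void in characteristic $0$ (Definition~\ref{def:ss}). We call such a pair \emph{small} if, over an algebraic closure, it has type $A_1$, or it has type $A_1\times A_1$, $A_2$ or $B_2$ with all levels equal to $1$.

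\begin{maintheorem}
Let $\g$ be a Lie algebra over a field $k$ with $\Char k\neq2$, and let $\kappa$ be a non-degenerate invariant symmetric bilinear form on $\g$. Let $L$ be the corresponding simple graded affine vertex algebra, and give $L\twosym$ the product $d\bullet e=\frac12(d_1e+e_1d)$ and the form $(d,e)\mapsto d_3e$.
\begin{enumerate}
\item Whatever the center of $\g$, we have $L\twosym\cong A(\g,\kappa)$ as algebras with bilinear form.
\item Let $(\g,\kappa)$ be a semisimple pair that is not small, and let $(\g',\kappa')$ be any semisimple pair, with vertex algebra $L'$. Then every algebra isomorphism $L\twosym\to (L')\twosym$ extends to a unique isomorphism $L\to L'$ of graded vertex algebras. Moreover,
\[ \Der A(\g,\kappa)\cong\g \qquad\text{and}\qquad \mathbf{Aut}\,A(\g,\kappa)\cong\mathbf{Aut}(\g,\kappa) \text{ as group schemes.} \]
\item Let $k$ be algebraically closed. For the small pairs, the automorphism group of $A(\g,\kappa)$ is as follows.
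\[
\begin{array}{c|cccccc}
\text{type} & A_1 & A_1 & A_1 & A_2 & A_1\times A_1 & B_2\\
\text{level} & 1 & 4 & \neq 1,4 & 1 & (1,1) & 1\\ \hline
\text{group} & 1 & \mathrm O_5 & \mathrm{PGL}_2 & \mathrm O_8 & \Aut(\g)\times \ZZ/2 & \Aut(\g)\times\ZZ/2
\end{array}
\]
Two non-isomorphic semisimple pairs have isomorphic algebras if and only if both have type $A_1$ and their levels satisfy $\frac1\ell+\frac1{\ell'}=\frac12$ and $\ell,\ell'\notin\{1,-2\}$.
\end{enumerate}
\end{maintheorem}

Part (i) needs only a small change in the argument of \cite{DMO25}; the work lies in (ii) and (iii). The isomorphisms in (ii) are not assumed to respect the bilinear form or any group action. Every non-zero level is allowed, including the critical one. The proof uses no decomposition of $A(\g,\kappa)$ into irreducible representations, no classification of subgroups and no computer calculation.

The five exceptional types at level $1$, and types $A_1$ and $A_2$ at level $1$, are covered by the work cited above. We know of no earlier determination of the automorphism groups in the remaining types or at other levels, and of no earlier treatment of the isomorphism problem. (We have not been able to consult Desmet's thesis, which is cited in \cite{DO26} for its results on idempotents at level $1$.) We do not treat small characteristics in (ii) and (iii).

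\paragraph*{Outline of the paper}
Section~\ref{sec:CG} recalls the algebras $A(\g,\kappa)$, and Section~\ref{sec:VA} proves part (i). In Section~\ref{sec:weights}, we compute some products of weight vectors for a maximal torus. We use them in Section~\ref{sec:der} to find all derivations. Section~\ref{sec:small} deals with the small pairs. Section~\ref{sec:iso} passes from derivations to isomorphisms and completes the proof.

\section{The Chayet--Garibaldi algebras $A(\g,\kappa)$}\label{sec:CG}

Throughout, $\Char k\neq2$. A \emph{pair} $(\g,\kappa)$ is a Lie algebra $\g$ over $k$ with a non-degenerate invariant symmetric bilinear form $\kappa=\langle\cdot,\cdot\rangle$. An \emph{isomorphism of pairs} is an isometric isomorphism of Lie algebras.

\begin{definition}[{\cite[\S\S3--4]{CG21}, \cite[\S2]{DMO25}}]
Define a commutative product $*$ on $\symsq\g$ and a linear map $S\colon\symsq\g\to\End(\g)$ by
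\begin{align}
aa*bb&\coloneqq a[b,[b,a]]+b[a,[a,b]]+[a,b][a,b]+2\langle a,b\rangle ab,\label{eq:star}\\
S(ab)c&\coloneqq\tfrac12\bigl([a,[b,c]]+[b,[a,c]]\bigr)+\langle a,c\rangle b+\langle b,c\rangle a.\label{eq:S}
\end{align}
The algebra $A(\g,\kappa)$ is the space $\im S$ with the product $S(w)\diamond S(w')\coloneqq S(w*w')$. For legibility, we write $S(a,b)$ for $S(ab)$. The algebra carries the bilinear form given by $\tau(f,S(b,b))\coloneqq\frac14\langle f(b),b\rangle$, a non-zero multiple of the forms used in \cite{CG21,DMO25}.
\end{definition}

The elements of $A(\g,\kappa)$ are symmetric operators on $\g$. The Lie algebra acts on them by $a\cdot f\coloneqq[\ad_a,f]$, and $S$ is $\g$-equivariant. The next formula, taken from \cite[\S2]{DMO25}, shows that $\diamond$ is well defined.

\begin{lemma}
For $f\in A(\g,\kappa)$ and $b,c\in\g$, we have
\begin{equation}\label{eq:basic}
f\diamond S(b,c)=\tfrac14\bigl(b\cdot(c\cdot f)+c\cdot(b\cdot f)\bigr)+\tfrac12S(f(b),c)+\tfrac12S(f(c),b).
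\end{equation}
\end{lemma}
\begin{proof}
By linearity and polarization, we may take $f=S(a,a)$ and $b=c$. Then $\frac12b\cdot(b\cdot f)$ is the image under $S$ of the first and third terms of \eqref{eq:star}, and $S(f(b),b)$ is the image of the other two.
\end{proof}

The action of $\g$ is by derivations. An isomorphism of pairs $\varphi\colon(\g,\kappa)\to(\g',\kappa')$ induces an isomorphism of algebras
\[ A(\varphi)\colon A(\g,\kappa)\to A(\g',\kappa')\colon f\mapsto\varphi f\varphi^{-1}. \]

\section{Constructing $A(\g,\kappa)$ inside $L_{\gaff}(1,0)$ for arbitrary $\g$}\label{sec:VA}

Let $\gaff$ be the affine Lie algebra of $(\g,\kappa)$, and let $V=V_{\gaff}(1,0)$ be its vacuum vertex algebra, as in \cite[\S4]{DMO25}. It is $\NN$-graded, with $V_{(0)}=k\vac$ and $V_{(1)}=\g$, and it is generated by $V_{(1)}$. The action of $\gaff$ is given by the operators $a_n$ for $a\in\g$, which lower degrees by $n$ and satisfy
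\[ [a_m,b_n]=[a,b]_{m+n}+m\delta_{m,-n}\langle a,b\rangle . \]
In particular, $a_0b=[a,b]$ and $a_1b=\langle a,b\rangle\vac$. Let $I$ be the unique maximal graded ideal and put $L\coloneqq V/I$. Let $V\twosym$ be the span of the elements $a_{-1}b+b_{-1}a$ with $a,b\in\g$, and let $L\twosym$ be its image in $L$.

We quote the following facts from \cite[\S\S3--5]{DMO25}. Their proofs there make no use of the center.

\begin{proposition}\label{prop:DMO}
\begin{enumerate}
\item If $N$ is a $\gaff$-submodule of $V$, then $\sum_{i\geq0}\mathcal D^{(i)}N$ is an ideal of $V$. Here $\mathcal D^{(i)}v\coloneqq v_{-i-1}\vac$, so $\mathcal D^{(i)}$ raises degrees by $i$.
\item The linear map $\theta\colon\symsq\g\to V\twosym$ with $\theta(aa)=\frac12a_{-1}a$ is an isomorphism from $(\symsq\g,*)$ to $(V\twosym,\bullet)$.
\item For $a,b\in\g$ and $w\in\symsq\g$, we have
\[ a_0\theta(w)=\theta(a\cdot w),\qquad a_1\theta(w)=\tfrac12S(w)a,\qquad a_2\theta(w)=0, \]
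and $(a_{-1}a)_3\,b_{-1}b=a_1a_1b_{-1}b=\langle S(a,a)b,b\rangle\vac$.
\end{enumerate}
\end{proposition}

The hypothesis $Z(\g)=0$ enters \cite{DMO25} through the kernel of the action of $V_{(2)}$ on $V_{(1)}$. For central $z\neq0$, this kernel contains $z_{-2}\vac$, which is not in $I$. We avoid the difficulty by applying their argument directly to $\theta(\ker S)$.

\begin{theorem}\label{thm:center}
For every pair $(\g,\kappa)$, we have $I\cap V\twosym=\theta(\ker S)$. Hence $\theta$ induces an isomorphism $A(\g,\kappa)\cong L\twosym$, under which $\tau$ corresponds to $(d,e)\mapsto d_3e$.
\end{theorem}
\begin{proof}
Put $N_0\coloneqq\theta(\ker S)$. By Proposition~\ref{prop:DMO}(iii) and the grading, $a_0N_0\subseteq N_0$ and $a_nN_0=0$ for all $a\in\g$ and $n\geq1$. By the PBW theorem, the submodule $N=U(\gaff)N_0$ is therefore spanned by the images of $N_0$ under products of operators $a_n$ with $n<0$. So $N$ is graded and lies in degrees $\geq2$. The same then holds for the ideal $\sum_i\mathcal D^{(i)}N$, which is thus contained in $I$.

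Conversely, let $\theta(w)\in I$. Then $b_1a_1\theta(w)=\frac12\langle b,S(w)a\rangle\vac$ lies in $I$ for all $a,b\in\g$. As $\vac\notin I$, we get $S(w)=0$. The last claim follows from Proposition~\ref{prop:DMO}(ii) and (iii).
\end{proof}

\begin{lemma}\label{lem:VAiso}
Restriction to degree one is a bijection from the isomorphisms $L\to L'$ of graded vertex algebras to the isomorphisms of pairs $\varphi\colon(\g,\kappa)\to(\g',\kappa')$. The isomorphism corresponding to $\varphi$ restricts to $A(\varphi)$ on $L\twosym$.
\end{lemma}
\begin{proof}
Since $\kappa$ is non-degenerate, $I\cap V_{(1)}=0$, so $L_{(1)}=\g$. A graded isomorphism preserves $a_0b$ and $a_1b$, and it is determined by its values on the generating subspace $L_{(1)}$. Conversely, $\varphi$ induces a graded isomorphism $V\to V'$, which maps $I$ onto $I'$ and sends $a_{-1}a$ to $\varphi(a)_{-1}\varphi(a)$.
\end{proof}

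\section{The weight spaces of $A(\g,\kappa)$}\label{sec:weights}

\begin{definition}\label{def:ss}
A pair $(\g,\kappa)$ is \emph{semisimple} if $\g=\Lie(G)$ for a non-trivial adjoint semisimple group $G$ over $k$, and either $\Char k=0$, or $\Char k=p\geq11$ and the root system of $G$ satisfies the following conditions:
\begin{enumerate}[itemsep=0ex]
\item $p\nmid n+1$ for each component of type $A_n$;
\item $p\geq13$ if there is a component of type $G_2$.
\end{enumerate}
\end{definition}

From now on, all pairs are semisimple. Until the proof of Theorem~\ref{thm:main}, we also assume that $k$ is algebraically closed. We write $A\coloneqq A(\g,\kappa)$.

\begin{notation}
Fix a maximal torus $T$ of $G$, with Lie algebra $\h$ of dimension $r$, root system $\Phi$ and Weyl group $W$. We use the same symbol for a character of $T$ and for its differential, and we identify $\h^*$ with $\h$ by means of $\kappa$. Choose root vectors with $\langle e_\alpha,e_{-\alpha}\rangle=1$, so that $[e_\alpha,e_{-\alpha}]=\alpha$.
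\end{notation}

The following facts are standard under our restrictions on $k$. The Lie algebra $\g$ is the orthogonal sum of simple ideals $\g_i$, one for each component of $\Phi$. On $\g_i$, the form $\kappa$ is $\ell_i$ times the normalized invariant form, for some $\ell_i\in k^\times$ called the \emph{level}. In particular, $\kappa$ is $G$-invariant, so $G$ acts on $A$ by automorphisms. For a root $\alpha$ of $\g_i$, we have $\langle\alpha,\alpha\rangle=2/\ell_i$ if $\alpha$ is long, and $\langle\alpha,\alpha\rangle=1/\ell_i$ or $2/(3\ell_i)$ if $\alpha$ is short. (In a simply laced component, all roots count as long.) The simple roots form a basis of $\h^*$, two roots $\alpha\neq\pm\beta$ are linearly independent in $\h^*$, and the spaces $\h_i=\h\cap\g_i$ are pairwise non-isomorphic irreducible $W$-modules.

Write $n(\lambda,\alpha)\in\ZZ$ for the pairing of a character $\lambda$ with the coroot of $\alpha$. The weights of $A$ are sums of at most two roots, and $|n(\beta,\alpha)|\leq2$ for roots $\alpha,\beta$, except that the bound is $3$ in type $G_2$. So if $\Char k=p>0$, then
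\begin{equation}\label{eq:bound}
|n(\mu,\alpha)|<p\quad\text{for all weights $\mu$ of $\End(A)$ and all $\alpha\in\Phi$.}
\end{equation}
In particular, a non-zero weight of $A$ has a non-zero differential.

\begin{definition}
Let $A_\lambda$ be the weight spaces of $A$, and let $\Lambda$ be the set of weights of $A$ outside $\Phi\cup\{0\}$. Put
\[ J\coloneqq S(\symsq\h)\subseteq A_0,\qquad K\coloneqq\{f\in A_0\mid f(\h)=0\}. \]
For $\alpha\in\Phi$, define $\pi_\alpha\colon\h\to A_\alpha$ by $\pi_\alpha(h)\coloneqq S(h,e_\alpha)$. For $f\in A_\alpha$, define $\phi_f\in\h^*$ by $f(h)=\phi_f(h)e_\alpha$.
\end{definition}

Let $\Sym(\h)$ be the Jordan algebra of symmetric operators on $\h$, with product $\frac12(xy+yx)$. The identification of $J$ with this algebra is due to Chayet and Garibaldi \cite[\S4]{CG21}.

\begin{lemma}\label{lem:J}
Let $h\in\h$.
\begin{enumerate}
\item If $\lambda\notin\Phi\cup\{0\}$ and $f\in A_\lambda$, then $S(h,h)\diamond f=\frac12\lambda(h)^2f$.
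\item If $\alpha\in\Phi$ and $f\in A_\alpha$, then $S(h,h)\diamond f=\frac12\alpha(h)^2f+\phi_f(h)\pi_\alpha(h)$.
\item Restriction to $\h$ is an algebra isomorphism $J\to\Sym(\h)$. We have $A_0=J\oplus K$, where $J$ is an ideal of $A_0$ and $K$ is its annihilator in $A_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $f\in A_\lambda$, formula \eqref{eq:basic} gives $S(h,h)\diamond f=\frac12\lambda(h)^2f+S(f(h),h)$, and $f(h)$ has weight $\lambda$. This proves (i) and (ii). For $\lambda=0$, it shows that $J\diamond A_0\subseteq J$ and $J\diamond K=0$. Since $S(h,h)|_\h=2\langle h,\cdot\rangle h$, restriction is a bijection $J\to\Sym(\h)$. It is multiplicative because $S(h,h)\diamond S(h',h')=2\langle h,h'\rangle S(h,h')$. As $J$ has a unit, its annihilator is exactly $K$.
\end{proof}

We recall some classical properties of this Jordan algebra.

\begin{lemma}\label{lem:jordan}
The algebra $\Sym(\h)$ is simple. Its derivations are the maps $x\mapsto[\sigma,x]$ with $\sigma$ skew-symmetric, and its automorphisms are the maps $x\mapsto\sigma x\sigma^{-1}$ with $\sigma$ orthogonal.
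\end{lemma}
\begin{proof}
Choose an orthonormal basis and put $F_{ij}=E_{ij}+E_{ji}$ for $i\neq j$. A non-zero ideal is stable under the Peirce projections for the $E_{ii}$, and $F_{ij}^2=E_{ii}+E_{jj}$. So it contains some $E_{ii}$, and then everything.

A derivation maps $E_{ii}$ into its $\frac12$-eigenspace, say to $\sum_{j\neq i}c_{ij}F_{ij}$, and $c_{ij}=-c_{ji}$ because $E_{ii}$ and $E_{jj}$ are orthogonal. After subtracting a map $[\sigma,\cdot]$, it kills all $E_{ii}$. It then preserves each line $kF_{ij}$, and it kills $F_{ij}$ since it kills $F_{ij}^2$.

An automorphism maps the $E_{ii}$ to the projections onto the lines of another orthonormal basis. After a conjugation, it fixes all $E_{ii}$ and multiplies the $F_{ij}$ by signs $s_{ij}$ with $s_{ij}s_{jl}=s_{il}$. This is conjugation by a diagonal matrix of signs.
\end{proof}

The first part of the next lemma extends a computation from \cite[\S3]{CG21} to all levels.

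\begin{lemma}\label{lem:root}
Let $\alpha\in\Phi$, and put $Q_\alpha(h,h')\coloneqq\langle h,h'\rangle-\frac12\alpha(h)\alpha(h')$.
\begin{enumerate}
\item We have $S(e_\alpha,e_\alpha)e_{-\alpha}=(2-\langle\alpha,\alpha\rangle)e_\alpha$. Moreover, $S(e_\alpha,e_\alpha)=0$ if and only if $\alpha$ is long and of level $1$.
\item We have $\pi_\alpha(h)h'=Q_\alpha(h,h')e_\alpha$. The map $\pi_\alpha$ is injective on $\alpha^\perp$. It is injective on $\h$ unless $\alpha$ is long and of level $1$.
\item If $\alpha$ is long and of level $1$, then $S(e_\alpha,e_{-\alpha})\in J$.
\end{enumerate}
\end{lemma}
\begin{proof}
The formulas in (i) and (ii) are instances of \eqref{eq:S}. If $\alpha$ is long, then $S(e_\alpha,e_\alpha)$ kills $\h$ and all $e_\beta$ with $\beta\neq-\alpha$. If $\alpha$ is short, there is a root $\beta$ for which $\beta+\alpha$ and $\beta+2\alpha$ are roots, and then $S(e_\alpha,e_\alpha)e_\beta=[e_\alpha,[e_\alpha,e_\beta]]\neq0$. This proves (i).

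The kernel of $\pi_\alpha$ lies in the radical of $Q_\alpha$, hence in $k\alpha$. We also have
\begin{gather*}
e_{-\alpha}\cdot S(e_\alpha,e_\alpha)=-2\pi_\alpha(\alpha),\qquad e_\alpha\cdot\pi_\alpha(\alpha)=-\langle\alpha,\alpha\rangle S(e_\alpha,e_\alpha),\\
e_{-\alpha}\cdot\pi_\alpha(\alpha)=\langle\alpha,\alpha\rangle S(e_\alpha,e_{-\alpha})-S(\alpha,\alpha).
\end{gather*}
Together with (i), these identities give (ii) and (iii).
\end{proof}

\begin{assumption}\label{ass}
We have $r\geq2$, and $(\g,\kappa)$ is not of type $A_2$ and level $1$.
\end{assumption}

\begin{lemma}\label{lem:Lambda}
Suppose that Assumption~\ref{ass} holds.
\begin{enumerate}
\item If $\alpha$ and $\beta$ lie in different components of $\Phi$, then $\alpha+\beta\in\Lambda$.
\item The set $\Lambda$ spans $\h^*$, and $\dim A\geq11$.
\item If $r=2$ and $(\g,\kappa)$ is not small, then $\Lambda$ contains three pairwise linearly independent elements of $\h^*$.
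\end{enumerate}
\end{lemma}
\begin{proof}
If $\alpha$ and $\beta$ are roots with $\alpha\pm\beta\notin\Phi\cup\{0\}$, then $S(e_\alpha,e_\beta)e_{-\alpha}=e_\beta$, so $\alpha+\beta\in\Lambda$. This proves (i), and it shows that $\Lambda$ spans $\h^*$ when $\Phi$ is reducible.

Let $\Phi$ be irreducible. As $\Lambda$ is $W$-stable, it spans $\h^*$ as soon as it is non-empty. By Lemma~\ref{lem:root}(i), it contains some $2\alpha$ unless $\Phi$ is simply laced and the level is $1$. In that case $r\geq3$, so there are orthogonal roots $\alpha,\beta$, and $\alpha+\beta\in\Lambda$.

A Chevalley involution shows that $\Lambda=-\Lambda$. Each $A_\alpha$ is non-zero, so $\dim A\geq\dim J+|\Phi|+|\Lambda|\geq3+4+4$.

For (iii), take twice the positive short roots in type $G_2$, and twice the positive roots in types $A_2$ and $B_2$. In type $A_1\times A_1$, take $\alpha\pm\beta$ and $2\alpha$, where $\alpha$ has level different from $1$.
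\end{proof}

Most of what follows rests on one product formula.

\begin{lemma}\label{lem:product}
Let $\alpha,\beta\in\Phi$ and $h,h'\in\h$, and put $E\coloneqq[e_\alpha,e_\beta]$. Then
\begin{equation}\label{eq:product}
2\,\pi_\alpha(h)\diamond\pi_\beta(h')=B(h,h')\,S(e_\alpha,e_\beta)+S(u(h,h'),E)+\langle e_\alpha,e_\beta\rangle S(h,h'),
\end{equation}
where
\begin{align*}
B(h,h')&\coloneqq\langle h,h'\rangle-\tfrac12\alpha(h)\alpha(h')-\tfrac12\beta(h)\beta(h')-\beta(h)\alpha(h'),\\
u(h,h')&\coloneqq(\beta+\tfrac12\alpha)(h)\,h'-(\alpha+\tfrac12\beta)(h')\,h.
\end{align*}
If $r\geq2$, then the bilinear form $B$ is non-zero.
\end{lemma}
\begin{proof}
Put $f=\pi_\alpha(h)$. Then
\begin{align*}
h'\cdot(e_\beta\cdot f)+e_\beta\cdot(h'\cdot f)&=(2\alpha+\beta)(h')\,e_\beta\cdot f, & f(h')&=Q_\alpha(h,h')e_\alpha,\\
e_\beta\cdot f&=-\beta(h)S(e_\alpha,e_\beta)-S(h,E), & f(e_\beta)&=(\beta+\tfrac12\alpha)(h)E+\langle e_\alpha,e_\beta\rangle h.
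\end{align*}
Substituting this in \eqref{eq:basic}, with $b=h'$ and $c=e_\beta$, gives \eqref{eq:product}. If $\beta\neq\pm\alpha$, then $B$ is not symmetric. If $\beta=\pm\alpha$, then $B$ agrees with $\kappa$ on the non-zero non-degenerate subspace $\alpha^\perp$.
\end{proof}

\begin{corollary}\label{cor:gen}
If $r\geq2$, then the algebra $A$ is generated by $J$ and the subspaces $\pi_\alpha(\h)$.
\end{corollary}
\begin{proof}
The last two terms of \eqref{eq:product} lie in these subspaces, and $B\neq0$. So the subalgebra they generate also contains every $S(e_\alpha,e_\beta)$.
\end{proof}

\section{The derivations of $A(\g,\kappa)$}\label{sec:der}

We impose Assumption~\ref{ass} in this section. The action of $\g$ on $A$ is faithful, since $\h_i$ acts non-trivially on $A_\alpha\neq0$ for a root $\alpha$ of $\g_i$. We therefore view $\g$ as a subalgebra of $\Der A$. We first find the derivations of weight zero, and then show that this suffices.

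\begin{proposition}\label{prop:zero}
Every derivation $D$ of $A$ that commutes with $T$ lies in $\h$.
\end{proposition}
\begin{proof}
Notice that $D$ preserves each $A_\lambda$.

\smallskip\noindent\emph{Step 1: $D(J)=0$.}
Since $J=J\diamond J$ is an ideal of $A_0$, we have $D(J)\subseteq J$. By Lemma~\ref{lem:jordan}, there is a skew-symmetric $\sigma\in\End(\h)$ with $DS(h,h)=2S(\sigma h,h)$ for all $h$. Let $\lambda\in\Lambda$. Multiplication by $S(h,h)$ is a scalar on $A_\lambda$, so it commutes with $D$ there. Hence $DS(h,h)$ annihilates $A_\lambda$. By the polarization of Lemma~\ref{lem:J}(i), this means $\lambda(\sigma h)\lambda(h)=0$ for all $h$, so $\lambda\circ\sigma=0$. As $\Lambda$ spans $\h^*$, we get $\sigma=0$.

It follows that $D$ preserves the annihilator $K$ of $J$, so $D(A_0)\subseteq K$.

\smallskip\noindent\emph{Step 2: for each $\alpha\in\Phi$, there is a scalar $d_\alpha$ such that}
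\begin{equation}\label{eq:dalpha}
D\pi_\alpha(h)=d_\alpha\pi_\alpha(h)\quad\text{and}\quad\phi_{Df}=d_\alpha\phi_f\qquad\text{for all }h\in\h,\ f\in A_\alpha.
\end{equation}
By Step 1, $D$ commutes with multiplication by $S(h,h)$. So Lemma~\ref{lem:J}(ii) gives
\[ \phi_f(h)\,D\pi_\alpha(h)=\phi_{Df}(h)\,\pi_\alpha(h). \]
Take $f=\pi_\alpha(h_0)$ with $0\neq h_0\in\alpha^\perp$, so that $\phi_f=\langle h_0,\cdot\rangle\neq0$. We find that $Dv\in kv$ for all $v$ in a dense subset of $\pi_\alpha(\h)$. Hence $D$ acts on $\pi_\alpha(\h)$ as a scalar $d_\alpha$. Since $\pi_\alpha\neq0$, the displayed identity then gives $\phi_{Df}=d_\alpha\phi_f$ for all $f$.

Consequently, $D$ multiplies $\pi_\alpha(h)\diamond\pi_\beta(h')$ by $d_\alpha+d_\beta$. In particular, by Lemma~\ref{lem:product},
\begin{equation}\label{eq:Dee}
DS(e_\alpha,e_\beta)=(d_\alpha+d_\beta)S(e_\alpha,e_\beta)\qquad\text{if }\alpha+\beta\notin\Phi\cup\{0\}.
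\end{equation}

\smallskip\noindent\emph{Step 3: $d_{-\alpha}=-d_\alpha$.}
Choose $h\in\alpha^\perp$ with $\langle h,h\rangle\neq0$. By \eqref{eq:product},
\[ f\coloneqq2\,\pi_\alpha(h)\diamond\pi_{-\alpha}(h)=\langle h,h\rangle S(e_\alpha,e_{-\alpha})+S(h,h). \]
Then $f(h)=2\langle h,h\rangle h\neq0$, so $f\notin K$. But $(d_\alpha+d_{-\alpha})f=Df$ lies in $K$.

\smallskip\noindent\emph{Step 4: let $\alpha$, $\beta$ and $\gamma=\alpha+\beta$ be roots. Then $d_\gamma=d_\alpha+d_\beta$, except possibly when $\Phi$ has type $G_2$ and the three roots have equal length.}

Put $\rho=\alpha-\beta$ and $E=[e_\alpha,e_\beta]\neq0$. In Lemma~\ref{lem:product}, we have $B(h,h)=Q_\gamma(h,h)$ and $u(h,h)=-\frac12\rho(h)h$. Moreover, $S(e_\alpha,e_\beta)h'=\frac12\rho(h')E$ and $S(h,E)h'=Q_\gamma(h,h')E$. So $f\coloneqq\pi_\alpha(h)\diamond\pi_\beta(h)\in A_\gamma$ satisfies
\[ 4f(h')=\bigl(Q_\gamma(h,h)\rho(h')-\rho(h)Q_\gamma(h,h')\bigr)E. \]
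Since $Df=(d_\alpha+d_\beta)f$, it follows from \eqref{eq:dalpha} that $(d_\alpha+d_\beta-d_\gamma)\phi_f=0$.

Suppose that $d_\gamma\neq d_\alpha+d_\beta$. Then $\phi_f=0$ for every choice of $h$. Hence $Q_\gamma(h,\cdot)\in k\rho$ whenever $\rho(h)\neq0$, and therefore for all $h$. Now $Q_\gamma$ is non-degenerate unless $\langle\gamma,\gamma\rangle=2$, in which case its radical is $k\gamma$. So $r=2$, $\langle\gamma,\gamma\rangle=2$, and $Q_\gamma$ is a non-zero multiple of $\rho\otimes\rho$. Thus $\langle\rho,\gamma\rangle=0$, which says that $\alpha$ and $\beta$ have the same length.

By Step 3, the inequality $d_\gamma\neq d_\alpha+d_\beta$ is symmetric in $\alpha$, $\beta$ and $-\gamma$. So all three roots have the same length, and $\Phi$ has type $A_2$ or $G_2$. In type $A_2$, the equality $\langle\gamma,\gamma\rangle=2$ means that the level is $1$, which we have excluded.

\smallskip\noindent\emph{Step 5: conclusion.}
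After subtracting an element of $\h$ from $D$, we may assume that $d_\alpha=0$ for all simple roots. If $\Phi$ is not of type $G_2$, then Steps 3 and 4 give $d_\alpha=0$ for all roots, by induction on the height.

In type $G_2$, let $\alpha$ and $\delta$ be the short and the long simple root. The other positive roots are the short roots $\beta=\alpha+\delta$ and $\gamma=\alpha+\beta$, and the long roots $\alpha+\gamma$ and $\beta+\gamma$. Step 4 gives $d_\beta=0$ and $d_{\alpha+\gamma}=d_{\beta+\gamma}=d_\gamma$. Put $E=[e_\alpha,e_\beta]$. By \eqref{eq:star}, we have $S(e_\alpha,e_\alpha)\diamond S(e_\beta,e_\beta)=X+Y$, where
\[ X=S(e_\alpha,[e_\beta,[e_\beta,e_\alpha]])+S(e_\beta,[e_\alpha,[e_\alpha,e_\beta]]),\qquad Y=S(E,E). \]
By \eqref{eq:Dee}, we have $D(X+Y)=0$, $DX=d_\gamma X$ and $DY=2d_\gamma Y$. Applying $D-d_\gamma$ to $D(X+Y)=0$ gives $2d_\gamma^2Y=0$. Since $\gamma$ is short, $Y\neq0$ by Lemma~\ref{lem:root}(i), so $d_\gamma=0$.

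In all cases, $D$ now kills $J$ and every $\pi_\alpha(\h)$. By Corollary~\ref{cor:gen}, $D=0$.
\end{proof}

The next lemma is well known in characteristic $0$.

\begin{lemma}\label{lem:zero}
Every non-zero subquotient $M$ of the $G$-module $\End(A)$ has $0$ as a weight.
\end{lemma}
\begin{proof}
Fix a $W$-invariant Euclidean norm on the real span of $\Phi$, and let $\mu$ be a weight of $M$ of least norm. Suppose that $\mu\neq0$. Write $\mu$ as a sum of as few roots as possible, and let $\alpha$ be one of them. No two of these roots make an obtuse angle, so $n\coloneqq n(\mu,\alpha)\geq2$. Then $|\mu-\alpha|^2=|\mu|^2-(n-1)|\alpha|^2$, so $\mu-\alpha$ is not a weight of $M$.

Let $x\in ke_\alpha$ and $y\in ke_{-\alpha}$ belong to a standard $\mathfrak{sl}_2$-triple, and let $0\neq v\in M_\mu$. Then $yv=0$. If $j$ is maximal with $x^jv\neq0$, we get
\[ 0=yx^{j+1}v=-(j+1)(n+j)\,x^jv . \]
Both factors are positive integers of size at most $n+2j=n(\mu+j\alpha,\alpha)$. By \eqref{eq:bound}, they are non-zero in $k$, a contradiction.
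\end{proof}

\begin{theorem}\label{thm:der}
Under Assumption~\ref{ass}, we have $\Der A=\g$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:zero}, the $G$-module $(\Der A)/\g$ does not have $0$ as a weight. By Lemma~\ref{lem:zero}, it is zero.
\end{proof}

\section{The small pairs}\label{sec:small}

Type $A_2$ at level $1$ is known. By \cite[Example~10.9]{CG21}, the algebra is the $9$-dimensional Jordan algebra of a non-degenerate quadratic form in $8$ variables. Its automorphism group is therefore $\mathrm O_8$. We turn to type $A_1$.

\begin{proposition}\label{prop:sl2}
Let $A(\ell)$ be the algebra of type $A_1$ and level $\ell$.
\begin{enumerate}
\item The dimension of $A(\ell)$ is $1$ if $\ell=1$, it is $5$ if $\ell=-2$, and it is $6$ otherwise.
\item The automorphism group of $A(\ell)$ is trivial if $\ell=1$, it is $\mathrm O_5$ if $\ell=4$, and it is $\mathrm{PGL}_2$ otherwise.
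\item For $\ell\neq\ell'$, we have $A(\ell)\cong A(\ell')$ if and only if $\frac1\ell+\frac1{\ell'}=\frac12$ and $\ell,\ell'\notin\{1,-2\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $t=2/\ell$. Then $\ad_a^2=t(\langle a,a\rangle\Id-\langle a,\cdot\rangle a)$, so
\[ S(a,a)=t\langle a,a\rangle\Id+(2-t)\langle a,\cdot\rangle a . \]
Let $U$ be the space of symmetric operators of trace zero on $\g$. We see that $A(1)=k\Id$, that $A(-2)=U$, and that $A(\ell)=k\Id\oplus U$ otherwise. By \eqref{eq:basic}, $\Id$ is the unit whenever it is present. This proves (i), and we assume from now on that $\ell\neq1$.

Let $u_1,u_2,u_3$ be an orthonormal basis of $\g$. By \eqref{eq:star}, $u_iu_i*u_iu_i=2u_iu_i$ and $u_1u_1*u_2u_2=t(u_1u_1+u_2u_2-u_3u_3)$, and similarly for the other indices. Let $w=\sum x_iu_iu_i$ with $\sum x_i=0$, and put $q=\sum x_i^2$. Then
\[ w*w=\sum_i\bigl((2-4t)x_i^2+tq\bigr)u_iu_i . \]
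For $X=\operatorname{diag}(x_1,x_2,x_3)$, we have $S(w)=(2-t)X$, and hence $(2-t)X\diamond X=(2-4t)X^2+2tq\Id$. As the basis varies, such elements $X$ are dense in $U$. Writing $X\circ Y$ for the component of $\frac12(XY+YX)$ in $U$, we obtain
\[ X\diamond Y=\mu\,X\circ Y+\nu\Tr(XY)\Id,\qquad \mu=\frac{2(1-2t)}{2-t},\quad\nu=\frac{2(1+t)}{3(2-t)}, \]
for all $X,Y\in U$. If $\ell=4$, then $\mu=0\neq\nu$. This is the Jordan algebra of a non-degenerate quadratic form on $U$, with automorphism group $\mathrm O_5$.

A computation with diagonal $X$ shows that the operator $Y\mapsto X\circ Y$ on $U$ has trace $0$, and that its square has trace $\frac7{12}\Tr(X^2)$. So an automorphism of $(U,\circ)$ preserves $\Tr(XY)$ and extends to the Jordan algebra of symmetric operators. By Lemma~\ref{lem:jordan}, we get $\Aut(U,\circ)=\mathrm{SO}_3=\mathrm{PGL}_2$. This settles $\ell=-2$.

In the $6$-dimensional algebras, $U$ consists of the elements whose multiplication operator has trace $0$. So an isomorphism $A(\ell)\to A(\ell')$ fixes $\Id$ and preserves $U$, and $\mu=0$ if and only if $\mu'=0$. If $\mu\neq0$, the restriction to $U$ is $\mu/\mu'$ times an automorphism of $(U,\circ)$. Such a map defines an isomorphism if and only if $\mu^2/\nu=\mu'^2/\nu'$. This proves (ii). Finally, $\mu^2/\nu=6(1-4s)/(2+s)$ with $s=t(1-t)$, and this is an injective function of $s$. So the condition becomes $t'\in\{t,1-t\}$, which proves (iii).
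\end{proof}

\begin{remark}
In conformal field theory, the idempotents of these algebras occur as solutions of the Virasoro master equation. The special role of $\mathfrak{sl}_2$ at level $4$, where there is a continuous family of solutions, is well known in that setting; see the survey \cite{HKOC96}.
\end{remark}

The two remaining small pairs are $\mathfrak{so}_4$ and $\mathfrak{so}_5$, with the form $\langle x,y\rangle=\frac12\Tr(xy)$.

\begin{proposition}\label{prop:iota}
For these two pairs, $A$ has an automorphism $\iota$ of order $2$ that commutes with $\g$.
\end{proposition}
\begin{proof}
Let $n\in\{4,5\}$, and identify $\g$ with $\bigwedge^2k^n$ by $u\wedge v=uv^\top-vu^\top$. The group $\mathrm O_n$ acts on $A$ by automorphisms. For a symmetric matrix $m$, define $P(m)\in\End(\g)$ by $P(m)y=my+ym$. If $x=u\wedge v$, then $xyx=\langle x,y\rangle x$, and hence $S(x,x)=P(x^2)$. By polarization, $S(x,x')-\frac12P(xx'+x'x)$ vanishes for $x=u\wedge v$ and $x'=u'\wedge v$. So there is an $\mathrm O_n$-equivariant linear map $R$ on $\bigwedge^4k^n$ with
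\[ S(x,x')=\tfrac12P(xx'+x'x)+R(x\wedge x')\qquad\text{for all }x,x'\in\g . \]

Let $v_1,\dots,v_n$ be the standard basis and put $x_{ij}=v_i\wedge v_j$. For distinct indices, put $P_i=P(E_{ii})$, $P_{ij}=P(E_{ij}+E_{ji})$ and $R_{ijlm}=R(x_{ij}\wedge x_{lm})$. Then
\[ S(x_{ij},x_{ij})=-P_i-P_j,\qquad S(x_{il},x_{jl})=-\tfrac12P_{ij},\qquad S(x_{ij},x_{lm})=R_{ijlm}. \]
Hence $A=\im P+\im R$. Also $R\neq0$, since $S(x_{12},x_{34})x_{12}=-x_{34}$.

The diagonal matrices in $\mathrm O_n$ grade $A$ by the subsets of $\{1,\dots,n\}$, with symmetric difference as group law. The component of degree $\emptyset$ is spanned by the $P_i$, and the other components are the lines $kP_{ij}$ and $kR_{ijlm}$. In particular, $A=\im P\oplus\im R$. Let $\iota$ be $1$ on $\im P$ and $-1$ on $\im R$. It commutes with $\g$.

Since $n\leq5$, the only products of homogeneous elements that could fail to respect $\iota$ are
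\[ P_{ij}\diamond P_{lm}\in kR_{ijlm}\qquad\text{and}\qquad P_{ij}\diamond R_{ijlm}\in kP_{lm}. \]
The transposition $(i\,j)\in\mathrm O_n$ fixes $P_{ij}$ and $P_{lm}$ and negates $R_{ijlm}$. So both products are zero, and $\iota$ is an automorphism.
\end{proof}

\section{Recovering $L_{\gaff}(1,0)$ from $A(\g,\kappa)$}\label{sec:iso}

By Theorem~\ref{thm:der}, an isomorphism of algebras induces an isomorphism of Lie algebras. It remains to understand the isomorphisms for which the induced map is the identity. We proceed in three stages.
\begin{enumerate}[itemsep=0ex]
\item Such an isomorphism is $G$-equivariant and respects the Jordan algebra $J$ (Lemma~\ref{lem:JJ}).
\item It is therefore given by an isometry of $\h$, which is $\pm1$ unless the pair is small (Proposition~\ref{prop:equivariant}).
\item We combine this with Sections~\ref{sec:VA} and~\ref{sec:small}, and pass to arbitrary base fields (Theorem~\ref{thm:main}).
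\end{enumerate}

For the first two stages, let $(\g,\kappa)$ satisfy Assumption~\ref{ass}, and let $\kappa'$ be a second non-degenerate invariant symmetric form on the same Lie algebra $\g$. We mark the objects attached to $\kappa'$ with a prime. Let $\psi\colon A\to A'$ be an algebra isomorphism that commutes with $\g$.

\begin{lemma}\label{lem:JJ}
The map $\psi$ commutes with $G$, and $\psi(J)=J'$.
\end{lemma}
\begin{proof}
In characteristic $p$, the bound \eqref{eq:bound} shows that no two weights of $A$, or of $A'$, differ by $j\alpha$ with $j\geq p$. So, in every characteristic, the root subgroups act on $A$ and $A'$ by the exponential series of the root vectors, with only invertible factorials occurring. They generate $G$, so $\psi$ commutes with $G$. In particular, $\psi(A_\lambda)=A'_\lambda$ for all $\lambda$.

Both $\psi(J)$ and $J'$ are ideals of $A'_0$, and both are simple algebras. So either they coincide, or they annihilate each other. Suppose the latter, so that $\psi(J)\subseteq K'$. Then $A_0\neq J$ for dimension reasons. By Lemma~\ref{lem:root}(iii), some root $\alpha$ is not long of level $1$ for $\kappa$. The map $\pi_\alpha$ is then injective.

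Let $h\in\h$ and put $z\coloneqq\psi(S(h,h))\in K'$. As $z$ is a symmetric operator of weight $0$, there is a scalar $z_\alpha$ with $z(e_{\pm\alpha})=z_\alpha e_{\pm\alpha}$. Fix $0\neq h_0\in\ker\alpha$ and put $v\coloneqq S'(h_0,e_\alpha)\neq0$. Formula \eqref{eq:basic} gives $z\diamond v=\frac12z_\alpha v$. By Lemma~\ref{lem:J}(ii), the element $f\coloneqq\psi^{-1}(v)\in A_\alpha$ thus satisfies
\[ \phi_f(h)\pi_\alpha(h)=\tfrac12\bigl(z_\alpha-\alpha(h)^2\bigr)f . \]
This holds for all $h$, and $f$ does not depend on $h$. Since $\pi_\alpha$ has rank $r\geq2$, it forces $\phi_f=0$. Hence $z_\alpha=\alpha(h)^2$.

Now normalize $e_{\pm\alpha}$ with respect to $\kappa'$, and put $c\coloneqq\langle\alpha,\alpha\rangle'$ and $w\coloneqq S'(e_\alpha,e_\alpha)$. Applying Lemma~\ref{lem:J}(i) to $\psi^{-1}(w)\in A_{2\alpha}$, and applying \eqref{eq:basic} in $A'$, we get
\[ 2\alpha(h)^2w=z\diamond w=\tfrac12\bigl(\ad_{e_\alpha}^2z-2\ad_{e_\alpha}z\ad_{e_\alpha}+z\ad_{e_\alpha}^2\bigr)+z_\alpha w . \]
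We evaluate this at $e_{-\alpha}$, using $z(\h)=0$, $\ad_{e_\alpha}^2e_{-\alpha}=-ce_\alpha$ and $w(e_{-\alpha})=(2-c)e_\alpha$. The result is
\[ (4-2c)\,\alpha(h)^2=(2-2c)\,z_\alpha=(2-2c)\,\alpha(h)^2 . \]
So $\alpha(h)=0$ for all $h\in\h$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:equivariant}
We have $\kappa'=\kappa$. If $(\g,\kappa)$ is not small, then $\psi=\Id$. If it is small, then $\psi\in\{\Id,\iota\}$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:JJ} and~\ref{lem:jordan}, there is an isometry $\sigma\colon(\h,\kappa)\to(\h,\kappa')$ such that
\[ \psi(S(h,h))=S'(\sigma h,\sigma h)\qquad\text{for all }h\in\h . \]
The pair $\pm\sigma$ determines $\psi$. Indeed, $e_\alpha\cdot S(h,h)=-2\alpha(h)\pi_\alpha(h)$, so $\psi|_J$ determines $\psi$ on each $\pi_\alpha(\h)$, and Corollary~\ref{cor:gen} applies. Comparing the eigenvalues from Lemma~\ref{lem:J}(i) on $A_\lambda$ and on $A'_\lambda$, we get
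\begin{equation}\label{eq:sigma}
\lambda\circ\sigma=\pm\lambda\qquad\text{for each }\lambda\in\Lambda .
\end{equation}

Assume that $(\g,\kappa)$ is not small. We claim that $\sigma$ is a scalar. For $r=2$, this follows from \eqref{eq:sigma} and Lemma~\ref{lem:Lambda}(iii). Let $r\geq3$, and let $s\in W$ be a reflection. Since $\psi$ commutes with the normalizer of $T$, we have $\sigma s\sigma^{-1}=\pm s$. But $-s$ is not a reflection, so $\sigma$ commutes with $W$. It therefore acts as a scalar on each $\h_i$. These scalars are equal, by \eqref{eq:sigma} and Lemma~\ref{lem:Lambda}(i). This proves the claim.

By \eqref{eq:sigma}, we now have $\sigma=\pm1$. So $\kappa$ and $\kappa'$ agree on $\h$, which means that they have the same levels. Hence $\kappa'=\kappa$ and $\psi=\Id$.

Assume finally that $(\g,\kappa)$ is small, so of type $A_1\times A_1$ or $B_2$ with all levels $1$. By Lemma~\ref{lem:root}(i), $A_{2\alpha}=0$ for all long roots $\alpha$. The same then holds for $A'$, so $\kappa'$ also has all levels $1$, and $\kappa'=\kappa$. Since $\Lambda$ contains a basis of the plane $\h^*$, condition \eqref{eq:sigma} leaves at most two possibilities for $\pm\sigma$. By Proposition~\ref{prop:iota}, they correspond to $\Id$ and $\iota$.
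\end{proof}

We can now prove the Main Theorem. Its part (i) is Theorem~\ref{thm:center}. In view of Lemma~\ref{lem:VAiso}, parts (ii) and (iii) amount to the following statement, in which $k$ is no longer assumed to be algebraically closed.

\begin{theorem}\label{thm:main}
Let $(\g,\kappa)$ and $(\g',\kappa')$ be semisimple pairs over $k$.
\begin{enumerate}
\item If $(\g,\kappa)$ is not small, then every algebra isomorphism $A(\g,\kappa)\to A(\g',\kappa')$ equals $A(\varphi)$ for a unique isomorphism of pairs $\varphi$. Moreover, $\Der A(\g,\kappa)=\g$, and $\mathbf{Aut}(\g,\kappa)\to\mathbf{Aut}\,A(\g,\kappa)$ is an isomorphism of smooth group schemes.
\item If $k$ is algebraically closed, then the automorphism groups for the small pairs, and the isomorphisms between algebras of non-isomorphic pairs, are as in part {\rm(iii)} of the Main Theorem.
\end{enumerate}
\end{theorem}
\begin{proof}
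Write $A$ and $A'$ for the two algebras. First let $k$ be algebraically closed. Suppose that $(\g,\kappa)$ satisfies Assumption~\ref{ass}, and let $\psi\colon A\to A'$ be an isomorphism. By Lemma~\ref{lem:Lambda}(ii), $\dim A'\geq11$. The pairs violating Assumption~\ref{ass} have algebras of dimension at most $9$, by Section~\ref{sec:small}. So Theorem~\ref{thm:der} applies to both algebras, and conjugation by $\psi$ is a Lie algebra isomorphism $\varphi\colon\g\to\g'$ with
\begin{equation}\label{eq:phi}
\psi(a\cdot f)=\varphi(a)\cdot\psi(f)\qquad\text{for all }a\in\g,\ f\in A.
\end{equation}
Let $\kappa''$ be the pullback of $\kappa'$ along $\varphi$. Then $A(\varphi)^{-1}\psi\colon A\to A(\g,\kappa'')$ commutes with $\g$. By Proposition~\ref{prop:equivariant}, $\varphi$ is an isometry, and $\psi=A(\varphi)$ if $(\g,\kappa)$ is not small. If it is small, then $\psi=A(\varphi)$ or $\psi=A(\varphi)\iota$. Since $A(\varphi)$ satisfies \eqref{eq:phi} and $\g'$ acts faithfully, $\varphi$ is unique.

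In the two small cases, $\psi\mapsto\varphi$ is thus a split surjection $\Aut(A)\to\Aut(\g,\kappa)=\Aut(\g)$ with kernel $\{\Id,\iota\}$. A normal subgroup of order $2$ is central, so $\Aut(A)\cong\Aut(\g)\times\ZZ/2$. The pairs violating Assumption~\ref{ass} are covered by Section~\ref{sec:small}; the one of type $A_2$ is distinguished from all other pairs by the dimension of its algebra. This proves (ii).

Now let $k$ be arbitrary, and let $(\g,\kappa)$ be not small. The formation of $A$ and of $\Der A$ commutes with field extensions. So $\Der A=\g$, and for any isomorphism $\psi\colon A\to A'$ we also have $\Der A'=\g'$. Hence \eqref{eq:phi} defines $\varphi$ over $k$. That $\varphi$ is an isometry with $\psi=A(\varphi)$ can be checked over an algebraic closure, where we have just proved it.

For the last claim, we may again assume that $k$ is algebraically closed. The group scheme $\mathbf H\coloneqq\mathbf{Aut}\,A$ has Lie algebra $\Der A=\g$, and it contains the image of $G$, which has dimension $\dim\g$. So $\mathbf H$ is smooth. Its adjoint representation $\mathbf H\to\mathbf{GL}(\g)$ is the map $\psi\mapsto\varphi$. As $\mathbf H$ is reduced, this map factors through $\mathbf{Aut}(\g,\kappa)$. The composite $\mathbf{Aut}(\g,\kappa)\to\mathbf H\to\mathbf{Aut}(\g,\kappa)$ is the identity by construction. The other composite is the identity on the $k$-points of the reduced scheme $\mathbf H$, so it is the identity as well.
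\end{proof}

\begin{remark}
Each map $A(\varphi)$ preserves $\tau$. So for a semisimple pair that is not small, the product of $A(\g,\kappa)$ determines its bilinear form, including the scaling. Some hypothesis on $\g$ is needed for such conclusions. If $\g\neq0$ is abelian, for instance, then $\varphi=-\Id_\g$ is a non-trivial automorphism of $(\g,\kappa)$ with $A(\varphi)=\Id$.
\end{remark}

\end{document}
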